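\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Electromagnetic masses of the Goldstone modes\\[1ex]
in the CFL phase of dense QCD}\\[4ex]
{\small\bf Abstract}\\[2ex]
\begin{minipage}{13cm}
We compute, at weak coupling, the electromagnetic potential of the pseudoscalar Goldstone modes in the Color-Flavor-Locking phase. This term dominates the masses of the charged pions and kaons at high density, but only conflicting estimates of it have been available. It is generated by magnetic photons and gluons with energies of the order of the gap $\Delta$ and much larger momenta. We find $M_{\rm em}^2=0.625\,\alpha\Delta^2\,[\ln(\alpha_s/\alpha)+1.03]$, so that these modes lie well below the threshold $2\Delta$. The potential is obtained for arbitrary constant meson fields. It favors an electrically neutral condensate and contains a negative cubic term, which is missing from the usual effective lagrangian.
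\end{minipage}
\end{center}

\section{Introduction}

Cold quark matter with three light flavors is a color superconductor at high density, with condensates that lock color to flavor (CFL) \cite{ARW}. Chiral symmetry is then broken, and the excitations below the gap $\Delta$ include a nonet of pseudoscalar mesons. Their effective lagrangian was written down by Casalbuoni and Gatto \cite{CG}, and Son and Stephanov \cite{SS} showed how to match it to QCD.

Manuel and Tytgat \cite{MT1} added instantons to this lagrangian, worked out the mass pattern, and compared each mass with the pair-breaking threshold $2\Delta$. The terms that depend on the quark masses have since been settled at leading order. The quadratic term is given in \cite{SS,Schafer1}, the effective chemical potentials in \cite{BS}, and the one-instanton term in \cite{Schafer2}. All the resulting ratios $M/2\Delta$ fall like powers of the quark chemical potential $\mu$.

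For $\pi^\pm$ and $K^\pm$ these terms are not the leading ones. Hong \cite{Hong} observed that photon exchange gives the charged modes a mass proportional to $\Delta$, with no suppression by $1/\mu$. He obtained $M^2\sim (e/g)^2\Delta^2\ln(\mu^2/\Delta^2)$ from one quark loop, with a coefficient that puts $M$ above $2\Delta$ for realistic couplings. Manuel and Tytgat \cite{MT2} showed that one loop cannot give a mass, since both chiralities must take part. They identified the relevant three-loop graph in the sum rule of Das {\em et al.} \cite{Das} and estimated $M^2\sim e^2\Delta^2$, assuming that momenta below $\Delta$ dominate. Kaplan and Reddy \cite{KR} used the much smaller dimensional estimate $M^2\sim\alpha\Delta^2/4\pi$. Litim and Manuel \cite{LM} computed the photon self-energy and noted that the mass calculation remained to be done. Bedaque \cite{Bedaque} studied the photon loop within the low energy theory, where the coefficient is an input. To our knowledge it has not been computed since. Even its sign needs a calculation, because Witten's inequality \cite{Witten} relies on a positive measure, which is lost at finite density.

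In this note we carry out the calculation. The electromagnetic mass of $\pi^\pm$ and $K^\pm$ is
\begin{equation}\label{main}
M_{\rm em}^2=\frac{6\,\alpha\,\Delta^2}{\pi(21-8\ln2)}
\left[I_1\ln\frac{3\alpha_s}{4\alpha}+I_2\right],
\qquad I_1=5.06,\quad I_2=6.66,
\end{equation}
where $I_1$ and $I_2$ are the explicit integrals (\ref{I12}). This holds at weak coupling in the window
\begin{equation}\label{window}
\frac{\Delta}{g^2\mu}\ll e^2\ll g^4 ,
\end{equation}
for instance as $g\to0$ with $e=g^3$, since $\Delta/\mu$ is exponentially small in $1/g$. The relative corrections are of order $g$, of order $e^2/g^4$, or positive powers of $\Delta/\mu$. With the physical value of $e$, both inequalities are satisfied for $g\sim1$.

The integral turns out to be dominated by momenta far above the gap. This is the Pippard regime, in which the response of an ordinary superconductor is given by the Mattis--Bardeen kernel \cite{MB}. Gluon self-energies in color superconductors have been studied in \cite{Rischke,MR}, and the same regime is known to control gauge field fluctuations near the critical temperature \cite{Noronha}. Here we need the photon-gluon mixing at zero temperature, in an arbitrary meson background.

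In Sec.~\ref{sec:lag} we compute the potential. In Sec.~\ref{sec:corr} we examine the terms left out. Sec.~\ref{sec:mass} gives the meson masses, and Sec.~\ref{sec:concl} our conclusions.

\section{Effective chiral lagrangian with photons}\label{sec:lag}

We use the notation of \cite{MT1}. The unitary matrices $X$ and $Y$ give the orientations of the left- and right-handed condensates, and the meson field is $\Sigma=XY^\dagger=\exp(i\Phi/f_\pi)$. In the chiral limit and without instantons,
\begin{equation}
{\cal L}=\frac{f_\pi^2}{4}\Tr\left(\partial_0\Sigma\,\partial_0\Sigma^\dagger
-\tfrac13\,\partial_i\Sigma\,\partial_i\Sigma^\dagger\right)-V ,
\qquad
f_\pi^2=\frac{21-8\ln2}{18}\,\frac{\mu^2}{2\pi^2},
\end{equation}
with $f_\pi$ taken from \cite{SS}. The singlet has its own decay constant, which we shall not need. The potential $V$ is the energy density at constant $\Sigma$, including all photon fluctuations.

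The charge matrix $Q={\rm diag}(1,0,0)-\frac13$ is invariant under $U(1)\times U(2)$ for each chirality. Hence $V$ can depend only on
\begin{equation}
s=1-|\Sigma_{11}|^2=\tfrac23-\Tr(Q\Sigma Q\Sigma^\dagger)
=\frac{2}{f_\pi^2}\left(\pi^+\pi^-+K^+K^-\right)+\dots
\end{equation}
The neutral modes therefore get no mass from $V$, and the charged ones get
\begin{equation}\label{curv}
M_{\rm em}^2=2V'(0)/f_\pi^2 .
\end{equation}
It is customary to take $V$ linear in $s$. We make no such assumption.

For constant $X$ and $Y$, a flavor rotation of each chirality brings its condensate to the standard orientation. The meson field then appears only in the charge matrices $Q_L=X^\dagger QX$ and $Q_R=Y^\dagger QY$. We define two octet vectors $n^c_{L,R}=\Tr(\lambda^cQ^T_{L,R})$. They satisfy $n_L^2=n_R^2=4/3$ and $n_L\cdot n_R=2\Tr(Q\Sigma Q\Sigma^\dagger)$, so that
\begin{equation}\label{w}
(n_L+n_R)^2=\tfrac{16}{3}\,w,\qquad w\equiv1-\tfrac34 s .
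\end{equation}

\bigskip

We work in Euclidean space and Coulomb gauge, and first compute the response of the quarks of one chirality to transverse fields. Write the quark field as a matrix with a color row index and a flavor column index, $\psi=\sum_{A=1}^9\psi^A\lambda^A/\sqrt2$, with $\lambda^9=\sqrt{2/3}\,{\bf 1}$. The pairing term is proportional to $\Tr\psi^2-(\Tr\psi)^2$. It is diagonal in $A$, with $\Delta_A=\Delta$ for the octet and $\Delta_9=-2\Delta$ for the singlet. Near the Fermi surface the Nambu--Gorkov propagator is
\begin{equation}
S_A(\omega,\xi)=-\frac{i\omega+\xi\tau_3+\Delta_A\tau_1}{\xi^2+E_A^2},
\qquad E_A=\sqrt{\omega^2+\Delta_A^2},\qquad \xi=|{\bf p}|-\mu .
\end{equation}

For one transverse polarization, let $G=G^c\lambda^c/2$ be $g$ times the gluon field. Let $F=F^c\lambda^c/2$ be the flavor field, so that $F^c=eA\,n^c_{L,R}$ for a photon field $A$. The vertex is $v_\perp\,{\rm diag}(T,T^T)$ in Nambu--Gorkov space. Here $v_\perp$ is the component of the Fermi velocity ${\bf v}$ along the polarization, and
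\begin{equation}
T_{AB}=\tfrac12\Tr\left[\lambda^A(G\lambda^B+\lambda^BF)\right].
\end{equation}
With lower case indices for the octet, $T_{99}=0$ and
\begin{equation}\label{T}
T_{ab}=\tfrac12 d_{acb}(G+F)^c+\tfrac i2 f_{acb}(G-F)^c,\qquad
T_{a9}=T_{9a}=\frac{(G+F)^a}{\sqrt6}.
\end{equation}

The quark loop contributes $\frac12\int_q\Pi$ to the action, where
\begin{equation}
\Pi=\frac{\mu^2}{2\pi^2}\sum_{A,B}\int\frac{d\omega}{2\pi}\int\frac{d\Omega_{\bf v}}{4\pi}\,v_\perp^2\int d\xi\;
\frac{|T_{AB}|^2(\xi\xi'-\omega\omega')+{\rm Re}\,T_{AB}^2\,\Delta_A\Delta_B}
{(\xi^2+E_A^2)(\xi'^2+E_B'^2)} .
\end{equation}
Primed quantities are evaluated at $\omega'=\omega+q_0$ and $\xi'=\xi+{\bf v}\cdot{\bf q}$. The integral over $\xi$ is done by residues and gives
\begin{equation}\label{loop}
\Pi=\frac{\mu^2}{4\pi^2}\sum_{A,B}\int d\omega\;h(E_A+E_B')
\left[|T_{AB}|^2\left(1-\frac{\omega\omega'}{E_AE_B'}\right)
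+{\rm Re}\,T_{AB}^2\,\frac{\Delta_A\Delta_B}{E_AE_B'}\right],
\end{equation}
\begin{equation}
h(u)=\frac14\int_{-1}^1dz\,\frac{(1-z^2)\,u}{u^2+q^2z^2},\qquad q=|{\bf q}| .
\end{equation}
At $\Delta=0$, Eq.~(\ref{loop}) is exactly the transverse hard dense loop, including the antiquark contact term. The difference from $\Delta=0$ is absolutely convergent and does not depend on the order of integration. No further term has to be added.

Let ${\cal N}_{88}$ and ${\cal N}_{18}$ be the integrals of $h\,(1-\omega\omega'/EE')$ for two octet quarks and for a singlet and an octet quark. Let ${\cal R}_{88}$ and ${\cal R}_{18}$ be those of $h\,|\Delta_A\Delta_B|/EE'$. Using (\ref{T}) with $d_{abc}d_{abd}=\frac53\delta_{cd}$ and $f_{abc}f_{abd}=3\delta_{cd}$, we find
\begin{multline}\label{channels}
\Pi=\frac{\mu^2}{4\pi^2}\Big\{\Big[\tfrac5{12}({\cal N}_{88}+{\cal R}_{88})+\tfrac13({\cal N}_{18}-{\cal R}_{18})\Big](G+F)^2\\
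+\tfrac34({\cal N}_{88}-{\cal R}_{88})(G-F)^2\Big\},
\end{multline}
where the squares are those of octet vectors.

As a check, take $q_0=q=0$, where $h=1/(3u)$. Then ${\cal N}_{88}={\cal R}_{88}=1/3$ and ${\cal N}_{18}-{\cal R}_{18}=(3-4\ln2)/9$. The unbroken direction $F=-G$ is massless, and the square bracket equals $(21-8\ln2)/54$. The two chiralities together reproduce the known Meissner mass $g^2f_\pi^2/3$ \cite{SS,Rischke}.

\bigskip

We need the opposite regime, $\Delta,|q_0|\ll q\ll\mu$. There $h=\pi/(4q)$, and (\ref{channels}) becomes
\begin{equation}\label{pippard}
\Pi=\frac{\kappa}{2}\left[a(x)\,(G^2+F^2)+2b(x)\,G\cdot F\right],
\qquad \kappa=\frac{\mu^2\Delta}{8\pi q},\qquad x=\frac{|q_0|}{\Delta},
\end{equation}
with
\begin{align}
a&=\tfrac16\left(7N_{88}-2R_{88}+2N_{18}-2R_{18}\right),\nonumber\\
b&=\tfrac16\left(7R_{88}-2N_{88}+2N_{18}-2R_{18}\right).\label{ab}
\end{align}
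The functions $N$ and $R$ are ${\cal N}$ and ${\cal R}$ without the factor $h$, in units of $\Delta$. They are complete elliptic integrals, familiar from superconducting tunnel junctions \cite{Werthamer}. With $d=1$ for the pair $88$ and $d=2$ for the pair $18$,
\begin{align}
R&=\int d\omega\,\frac{d}{\sqrt{(\omega^2+d^2)((\omega+x)^2+1)}}=\frac{4d}{\rho}\,{\bf K}(k),\nonumber\\
N&=\int d\omega\left[1-\frac{\omega(\omega+x)}{\sqrt{(\omega^2+d^2)((\omega+x)^2+1)}}\right]=2\rho\,{\bf E}(k)-R,\label{ell}
\end{align}
where $\rho^2=x^2+(d+1)^2$ and $k^2=1-4d/\rho^2$.

Writing $\omega/E=\cos\vartheta$, the integrand of $N\pm R$ is $1-\cos(\vartheta\pm\vartheta')\ge0$. By (\ref{channels}), $a+b$ and $a-b$ are positive combinations of such integrals. Hence
\begin{equation}\label{pos}
|b(x)|<a(x)\qquad\text{for }x>0 .
\end{equation}
The limiting forms are
\begin{align}
x\to0:&\quad a,\,b\to a_0=2.795,\qquad a-b\simeq\tfrac{3\pi}{8}x^2,\label{small}\\
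x\to\infty:&\quad a\simeq3x,\qquad b\simeq\left(2\ln x+1+\tfrac{10}3\ln2\right)/x .\label{large}
\end{align}
At large $x$ the function $a$ describes ordinary Landau damping. The mixing $b$ requires the condensate, and it dies out once the energy exceeds the gap.

\bigskip

We now add the two chiralities and the gauge kinetic terms, neglecting $q_0^2$ against $q^2$. For each polarization the inverse propagator of the eight gluons and the photon is
\begin{equation}\label{matrix}
\begin{pmatrix}
(q^2+g^2\kappa a)\,\delta^{cd}&\frac12eg\,\kappa b\,(n_L+n_R)^c\\[1ex]
\frac12eg\,\kappa b\,(n_L+n_R)^d&q^2+\bar e^2\kappa a
\end{pmatrix},
\qquad\bar e^2=\tfrac43e^2 .
\end{equation}
For $s=0$ and $q_0=0$ one eigenvalue is $q^2$, which is the unscreened rotated photon. Only the off-diagonal entries depend on $\Sigma$. The two polarizations each contribute half the logarithm of the determinant. Using (\ref{w}) and dropping a constant,
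\begin{equation}\label{ring}
V=\int\frac{dq_0\,d^3q}{(2\pi)^4}\,
\ln\left[1-\frac{w\,g^2\bar e^2\kappa^2b^2}{(q^2+g^2\kappa a)(q^2+\bar e^2\kappa a)}\right].
\end{equation}
The term of first order in $e^2$ contains the graph of \cite{MT2}, in which a left-handed and a right-handed loop exchange a photon and a gluon. We cannot stop at that order, because the photon self-energy $\bar e^2\kappa a$ is not small.

Introduce $t=q^2/(\kappa a)=8\pi q^3/(\mu^2\Delta\,a)$ and $y=wb^2/a^2$. Then $0\le y<1$ by (\ref{pos}), and
\begin{equation}
V=\frac{\mu^2\Delta^2}{48\pi^4}\int_0^\infty dx\,a\int_0^\infty dt\,
\ln\left[1-\frac{y\,g^2\bar e^2}{(t+g^2)(t+\bar e^2)}\right].
\end{equation}
The derivative of the inner integral with respect to $y$ is
\begin{equation}
-g^2\bar e^2\int_0^\infty\frac{dt}{(t+t_+)(t+t_-)}
=-g^2\bar e^2\,\frac{\ln(t_+/t_-)}{t_+-t_-},
\end{equation}
where $t_++t_-=g^2+\bar e^2$ and $t_+t_-=g^2\bar e^2(1-y)$. Up to relative order $e^2/g^2$, and uniformly in $y$, we have $t_+=g^2$ and $t_-=\bar e^2(1-y)$. With $L=\ln(g^2/\bar e^2)=\ln(3\alpha_s/4\alpha)$ this gives
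\begin{equation}\label{Vprime}
V'(s)=\frac{\alpha\mu^2\Delta^2}{12\pi^3}\int_0^\infty dx\,\frac{b^2}{a}\,\big[L-\ln(1-y)\big],
\qquad y=\left(1-\tfrac34s\right)\frac{b^2}{a^2},
\end{equation}
and, on integrating in $s$,
\begin{equation}\label{V}
V(s)=-\frac{\alpha\mu^2\Delta^2}{9\pi^3}\int_0^\infty dx\;a\,\big[(L+1)\,y+(1-y)\ln(1-y)\big].
\end{equation}

By (\ref{large}) the integrand falls like $\ln^2x/x^3$, so the relevant energies are $q_0\sim\Delta$. The logarithm $L$ is built up over $\bar e^2\lesssim t\lesssim g^2$, that is, between the momenta
\begin{equation}
q_\gamma=(e^2\mu^2\Delta)^{1/3}\qquad\text{and}\qquad q_g=(g^2\mu^2\Delta)^{1/3}.
\end{equation}
Both are much larger than $\Delta$ and much smaller than $\mu$, as was assumed in (\ref{pippard}).

\section{Higher order corrections}\label{sec:corr}

We must check that nothing else contributes at order $e^2\mu^2\Delta^2$. We do so by weak coupling power counting, as is done for the gap itself. In terms suppressed by a power of $\Delta/\mu$ we do not keep track of logarithms, which are only powers of $1/g$.

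{\em Other momenta.} Replacing $h$ by $\pi/(4q)$ makes a relative error $\Delta/q$. The Fermi surface approximation, which also drops the parity-odd terms, makes an error $q/\mu$. Both are powers of $\Delta/\mu$ for $q_\gamma\lesssim q\lesssim q_g$. Outside this range the integral over $t$ converges like a power at both ends. The region $q,|q_0|\lesssim\Delta$ contributes $O(\Delta^4)$ by phase space. It contains the loops of the low energy theory. For $|q_0|\gtrsim q$ and $|q_0|\gg\Delta$, the mixing is smaller than the diagonal entries by $\Delta^2/q_0^2$, and the contribution is again $O(\Delta^4)$.

{\em Electric fields.} For the time components the vertex is ${\rm diag}(T,-T^T)$. The same integration over $\xi$ gives the Debye masses, plus a mixing of order $eg\mu^2\Delta/q$ for $q_0\sim\Delta\ll q$. Fluctuations of the phase of the condensate restore gauge invariance, and they correct this mixing at relative order $\Delta/q$. Both propagators are now Debye screened, so the contribution to $V$ is of order
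\begin{equation}
\Delta\int d^3q\;\frac{e^2g^2\mu^4\Delta^2/q^2}{(q^2+e^2\mu^2)(q^2+g^2\mu^2)}\sim e\mu\Delta^3 .
\end{equation}
This is smaller than (\ref{V}) by $\Delta/(e\mu)$.

{\em Quark self-energy.} The full propagator has $\omega\to Z(\omega)\omega$ and $\Delta_A\to Z(\omega)\Delta_A(\omega)$. The factor $Z$ cancels in the bracket of (\ref{loop}), and $h=\pi/(4q)$ does not depend on it. The same cancellation is known for strongly coupled metals \cite{Nam}. The gap function is $\Delta[1+O(g^2\ln^2(\omega/\Delta))]$ above $\omega\sim\Delta$ \cite{Son}, and the integrals converge at that scale. The color sextet gap is $O(g\Delta)$ \cite{Schafer0}, so the ratio of the singlet and octet gaps is $-2+O(g)$. Together with the corrections to $f_\pi$, these effects change (\ref{main}) at relative order $g$.

{\em Vertex corrections.} In the normal phase, Sch\"afer and Schwenzer \cite{SchSch} showed that for Landau damped gluons of energy $\omega$ the loop expansion runs in powers of $(\omega/g\mu)^{1/3}$. The exceptions are self-energy insertions and ladders with small total momentum. Our vertex carries a large momentum, but the condensate couples it to the pairing channel, so the ladder has to be examined.

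Let a gluon of momentum ${\bf k}$ be exchanged across the vertex. It turns the Fermi velocity into ${\bf v}'={\bf v}+{\bf k}/\mu$, and its propagator is bounded by a multiple of $1/(k^2+q_g^2)$. The two quark propagators inside the vertex, integrated over $\xi$ and $\omega$ as in (\ref{loop}), give at most $\Delta/\max(\Delta,|{\bf v}'\cdot{\bf q}|)$ times a logarithm. This holds for both the normal and the anomalous components. The relative correction is therefore bounded by
\begin{equation}\label{migdal}
g^2\int\frac{d^2k}{k^2+q_g^2}\,
\frac{\Delta}{\max(\Delta,\,|{\bf v}\cdot{\bf q}+{\bf k}\cdot{\bf q}/\mu|)}
\sim\frac{g^2\mu\Delta}{q\,q_g}
\lesssim g^2\left(\frac{\Delta}{e^2g^2\mu}\right)^{1/3}.
\end{equation}
The reason is that only quarks in the thin belt $|{\bf v}\cdot{\bf q}|\lesssim\Delta$ respond to the field, and a typical gluon scatters them out of it. Further rungs in the pairing channel carry Cooper logarithms. These are cut off at $q\,q_g/\mu\gg\Delta$, so the ladder stays away from its pole and cannot compensate the power in (\ref{migdal}).

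The graph with a three-gluon vertex has two gluon propagators and one power of $k$ in the numerator. It is of relative order $g^2\Delta\int d^2k\,k/(k^2+q_g^2)^2\sim g^2\Delta/q_g$. Hard gluons renormalize the vertex at order $g^2$.

{\em Several gluons between the loops.} A quark loop with one flavor current and two soft gluons is of order $g^2\mu^2\Delta/(qk)$. Joining a left-handed and a right-handed loop of this kind gives a current correlator of order
\begin{equation}
\Delta\int\frac{d^3k}{(k^2+q_g^2)^2}\,\frac{g^4\mu^4\Delta^2}{q^2k^2}\sim\frac{g^2\mu^2\Delta^2}{q^2}.
\end{equation}
The one-gluon term kept in (\ref{ring}) is of order $\mu^2\Delta/q$, so the correction is $O(g^2\Delta/q)$. Additional gluons cost further powers, by the counting of \cite{SchSch}.

{\em Additional photons.} A photon attached to a single quark line raises the energy at the Fermi surface by $\alpha Q^2\mu/(2\pi)$. Since $Q^2=Q/3+2/9$, this is equivalent to a shift of $\mu$ and of the electric chemical potential $\mu_Q$. It is the same for both chiralities and does not depend on $\Sigma$. We measure $\mu_Q$ from the point at which the three Fermi momenta coincide, which is the neutral state.

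A photon exchanged within a pair changes the pairing interaction at relative order $e^2/g^2$. Since $\ln\Delta\propto-1/g$, it splits the gaps of each chirality by a fraction $\delta_{L,R}=O(e^2/g^3)$. This changes (\ref{V}) by the same fraction. It also feeds into the purely gluonic ring diagrams, whose gap-dependent part is $O(g^2\mu^2\Delta^2)$. By chiral symmetry only the product $\delta_L\delta_R$ can depend on $\Sigma$. The resulting term is $O(e^4\mu^2\Delta^2/g^4)$, which is the origin of the upper limit in (\ref{window}).

{\em Pole mass.} Eq.~(\ref{curv}) is the meson self-energy at zero frequency. A meson at rest cannot turn into a meson and one transverse photon, by helicity conservation. The other magnetic intermediate states contain a quark pair or a massive gluon mode, so the self-energy varies on the scale $\Delta$. Moving to the pole changes it by at most a fraction $M_{\rm em}/\Delta\sim e\sqrt L$, which is smaller than $g$.

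\section{Meson mass pattern}\label{sec:mass}

Inserting (\ref{Vprime}) into (\ref{curv}) gives the result (\ref{main}), with
\begin{equation}\label{I12}
I_1=\int_0^\infty dx\,\frac{b^2}{a},\qquad
I_2=\int_0^\infty dx\,\frac{b^2}{a}\,\ell,\qquad
\ell=-\ln\left(1-\frac{b^2}{a^2}\right).
\end{equation}
Both integrands are smooth functions of $\ln x$ and decay at both ends. The trapezoidal rule on the points $x=2^n$ is then very accurate and can be carried out by hand. The terms are listed in Table~\ref{tab}, and the integrals are $\ln2$ times the sums. Doubling the step changes them by less than $0.5\%$.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
$x$&$a$&$b$&$xb^2/a$&$x\ell\,b^2/a$\\ \hline
$<1/8$&&&0.349&2.481\\
$1/8$&2.8095&2.7911&0.347&1.504\\
$1/4$&2.8524&2.7792&0.677&2.019\\
$1/2$&3.0214&2.7335&1.237&2.110\\
1&3.6559&2.5736&1.812&1.240\\
2&5.7481&2.1537&1.614&0.244\\
4&11.264&1.5096&0.809&0.015\\
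8&23.262&0.9376&0.302&0.000\\
16&47.448&0.5547&0.104&0.000\\
$>16$&&&0.050&0.000\\ \hline
sum&&&7.30&9.61
\end{tabular}
\caption{The kernels (\ref{ab}) and the terms in the quadrature of (\ref{I12}). The two tails are summed with (\ref{small}) and (\ref{large}).}\label{tab}
\end{table}

We obtain $I_1=5.06$ and $I_2=6.66$, that is,
\begin{equation}\label{num}
M_{\rm em}^2=0.625\;\alpha\,\Delta^2\left[\ln\frac{\alpha_s}{\alpha}+1.03\right].
\end{equation}
For $\alpha=1/137$ and $\alpha_s$ between $0.1$ and $0.3$, the mass $M_{\rm em}$ lies between $0.13\,\Delta$ and $0.15\,\Delta$. Its square is 30 to 40 times the dimensional estimate of \cite{KR}, and about one fifth of $e^2\Delta^2$. It has no factor $\ln(\mu/\Delta)$, because the screening of the photon cuts off the logarithm at $q_\gamma$.

Adding the known quark mass terms \cite{SS,Schafer1,BS,Schafer2}, the energies of the charged modes at rest, expanded about $\Sigma=1$, are
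\begin{align}
E_{\pi^\pm}&=\mp\left(\mu_Q+\frac{m_d^2-m_u^2}{2\mu}\right)
+\left[M_{\rm em}^2+\frac{m_u+m_d}{f_\pi^2}\left(2V_2+\frac{3\Delta^2}{\pi^2}m_s\right)\right]^{1/2},\nonumber\\
E_{K^\pm}&=\mp\left(\mu_Q+\frac{m_s^2-m_u^2}{2\mu}\right)
+\left[M_{\rm em}^2+\frac{m_u+m_s}{f_\pi^2}\left(2V_2+\frac{3\Delta^2}{\pi^2}m_d\right)\right]^{1/2}.
\end{align}
Here $V_2$ is the instanton coupling of \cite{MT1}, computed in \cite{Schafer2}. It scales as $\mu\Delta^2(\Lambda/\mu)^9$ up to logarithms. The neutral masses are unchanged.

For $m_u=4$ MeV, $m_d=7$ MeV and $m_s=150$ MeV, the quadratic term alone gives $M_{\pi^\pm}=(107\,{\rm MeV})\,\Delta/\mu$ and $M_{K^\pm}=(87\,{\rm MeV})\,\Delta/\mu$. At $\mu=10$ GeV the electromagnetic mass is more than ten times larger than either. The high density pattern thus consists of four nearly degenerate charged modes and five much lighter neutral ones. For the charged modes the ratio studied in \cite{MT1} no longer falls like a power of $\mu$. It levels off at
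\begin{equation}
\frac{M_{\pi^\pm}}{2\Delta}\simeq\frac{M_{K^\pm}}{2\Delta}\simeq0.06\text{--}0.07 ,
\end{equation}
far below the pair-breaking threshold.

\bigskip

The full potential has two further consequences. First, the integrand of (\ref{Vprime}) is positive for all $0\le s\le1$. The absolute minimum of $V$ is therefore at $s=0$, and photon exchange favors the states in which the rotated photon is massless. A $K^0$ condensate \cite{BS} also has $s=0$, so the same coefficient $V'(0)$ governs the charged fluctuations about it.

Second, $V$ is not linear in $s$ even at order $\alpha$. From (\ref{Vprime}),
\begin{equation}
V'(s)-V'(0)=-\frac{\alpha\mu^2\Delta^2}{12\pi^3}\int_0^\infty dx\,\frac{b^2}{a}
\ln\left(1+\frac{3s}{4}\,\frac{b^2}{a^2-b^2}\right).
\end{equation}
For small $s$ the integral is dominated by $x\sim\sqrt s$. By (\ref{small}) it equals
\[
a_0\int_0^\infty dx\,\ln\left(1+\frac{a_0s}{\pi x^2}\right)+O(s)=\sqrt{\pi a_0^3s}+O(s).
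\]
Hence
\begin{equation}\label{cubic}
V(s)-V(0)=\frac{\alpha\mu^2\Delta^2}{12\pi^3}
\left[(I_1L+I_2)\,s-\frac{2\sqrt\pi}{3}\,(a_0s)^{3/2}+O(s^2)\right].
\end{equation}
The photons responsible for the second term have momenta $s^{1/3}q_\gamma$. These exceed $\Delta$ as long as $s\gg\Delta^2/(e\mu)^2$. Only below this exponentially small value does the local treatment of the photon loop \cite{Bedaque} apply.

A charged condensate of angle $\theta$ has $s=\sin^2\theta$, so (\ref{cubic}) contains a negative term proportional to $|\theta|^3$. The other terms of the lagrangian are analytic in $\theta^2$. As the coefficient of $\theta^2$ is lowered by $\mu_Q$, a deeper minimum at $\theta\ne0$ therefore appears before that coefficient vanishes. The transitions from the symmetric state to homogeneous charged condensates at fixed $\mu_Q$, which are continuous for a linear potential \cite{KR}, become first order. This is a zero temperature analogue of the mechanism of Halperin, Lubensky and Ma \cite{HLM}.

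\section{Conclusions}\label{sec:concl}

We have computed the electromagnetic potential (\ref{V}) of the CFL Goldstone modes at leading order in weak coupling. It supplies the dominant term in the masses of $\pi^\pm$ and $K^\pm$ at high density, including the constant under the logarithm. The squared mass is positive, and the modes are far below the threshold $2\Delta$. The potential comes from momenta well outside the range of the low energy theory, which is why dimensional analysis in that theory misses both its size and its form.

The calculation is controlled only in the window (\ref{window}). At the densities of compact stars the coupling is strong and $q_\gamma$ is comparable to $\Delta$, so (\ref{num}) is no more than an extrapolation there. A better estimate would need the full momentum dependence of (\ref{loop}) together with the electric sector. We have also not reduced the uncertainty in the instanton term at those densities \cite{Schafer2}, on which the stability of the kaons discussed in \cite{MT1} depends.

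\begin{thebibliography}{99}
\bibitem{ARW} M. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B {\bf 537}, 443 (1999).
\bibitem{CG} R. Casalbuoni and R. Gatto, Phys. Lett. B {\bf 464}, 111 (1999).
\bibitem{SS} D. T. Son and M. A. Stephanov, Phys. Rev. D {\bf 61}, 074012 (2000); erratum {\bf 62}, 059902 (2000).
\bibitem{MT1} C. Manuel and M. H. G. Tytgat, Phys. Lett. B {\bf 479}, 190 (2000), hep-ph/0001095.
\bibitem{Schafer1} T. Sch\"afer, Phys. Rev. D {\bf 65}, 074006 (2002), hep-ph/0109052.
\bibitem{BS} P. F. Bedaque and T. Sch\"afer, Nucl. Phys. A {\bf 697}, 802 (2002).
\bibitem{Schafer2} T. Sch\"afer, Phys. Rev. D {\bf 65}, 094033 (2002), hep-ph/0201189.
\bibitem{Hong} D. K. Hong, Phys. Rev. D {\bf 62}, 091501 (2000), hep-ph/0006105.
\bibitem{MT2} C. Manuel and M. H. G. Tytgat, Phys. Lett. B {\bf 501}, 200 (2001), hep-ph/0010274.
\bibitem{Das} T. Das, G. S. Guralnik, V. S. Mathur, F. E. Low and J. E. Young, Phys. Rev. Lett. {\bf 18}, 759 (1967).
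\bibitem{KR} D. B. Kaplan and S. Reddy, Phys. Rev. D {\bf 65}, 054042 (2002), hep-ph/0107265.
\bibitem{LM} D. F. Litim and C. Manuel, Phys. Rev. D {\bf 64}, 094013 (2001), hep-ph/0105165.
\bibitem{Bedaque} P. F. Bedaque, Phys. Lett. B {\bf 524}, 137 (2002), nucl-th/0110049.
\bibitem{Witten} E. Witten, Phys. Rev. Lett. {\bf 51}, 2351 (1983).
\bibitem{MB} D. C. Mattis and J. Bardeen, Phys. Rev. {\bf 111}, 412 (1958).
\bibitem{Rischke} D. H. Rischke, Phys. Rev. D {\bf 62}, 034007 (2000); {\bf 62}, 054017 (2000).
\bibitem{MR} H. Malekzadeh and D. H. Rischke, Phys. Rev. D {\bf 73}, 114006 (2006), hep-ph/0602082.
\bibitem{Noronha} J. L. Noronha, H.-c. Ren, I. Giannakis, D. Hou and D. H. Rischke, Phys. Rev. D {\bf 73}, 094009 (2006), hep-ph/0602218.
\bibitem{Werthamer} N. R. Werthamer, Phys. Rev. {\bf 147}, 255 (1966).
\bibitem{Nam} S. B. Nam, Phys. Rev. {\bf 156}, 470 (1967).
\bibitem{Son} D. T. Son, Phys. Rev. D {\bf 59}, 094019 (1999).
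\bibitem{Schafer0} T. Sch\"afer, Nucl. Phys. B {\bf 575}, 269 (2000).
\bibitem{SchSch} T. Sch\"afer and K. Schwenzer, Phys. Rev. Lett. {\bf 97}, 092301 (2006), hep-ph/0512309.
\bibitem{HLM} B. I. Halperin, T. C. Lubensky and S.-k. Ma, Phys. Rev. Lett. {\bf 32}, 292 (1974).
\end{thebibliography}

\end{document}
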